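\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\scri}{\mathfrak{I}^{+}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\begin{document}

\title{On the Exact Center of Mass and Spin of Strongly Radiating Space-Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bondi four-momentum of an isolated system ought to be the momentum of a center of mass that moves on a world-line and carries a spin. Kozameh, Newman and Silva-Ortigoza gave such a description for analytic data, to second order and through the quadrupole. We give an exact one for smooth Einstein or Einstein--Maxwell data whose news decays at early and late times but is otherwise of arbitrary size. It rests on the observation that the linkage supermomentum is a monotone operator on the cuts of null infinity. We deduce that the cut equation of Kozameh, Nieva and Quiroga, so far treated perturbatively, has exactly one solution for each translation. Its covariant version defines a real Lorentzian manifold of cuts, which is always smooth and diffeomorphic to $\mathbb{R}^4$. In this manifold the zero set of the mass dipole has exactly one unbounded component, which joins the initial center of mass to the final one. For generic values of the angular momentum tensor this component is a smooth world-line. We find its equations of motion, the kinematic form of the Bondi momentum and the flux law for the spin, all without approximation. The construction is covariant under the full Bondi--Metzner--Sachs (BMS) group.
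\end{abstract}

\section{Introduction}

A distant observer can read off the energy and momentum of a gravitating system from its Bondi mass aspect. It is much harder to say where the system is and how much it spins. In special relativity the mass dipole and the angular momentum refer to an origin, and the center of mass is the line of origins for which the dipole vanishes. At null infinity the origins are replaced by cuts, and these form an infinite-dimensional space. There are thus two problems: to select a four-dimensional family of cuts, and to select a curve in that family.

Kozameh, Newman and Silva-Ortigoza \cite{KNS} used the complex shear-free cuts, i.e., the points of $H$-space, and chose the curve on which the $\ell=1$ part of the rotated Weyl component $\psi_1^0$ vanishes. They obtained a kinematic expression for the Bondi momentum, equations of motion, and an angular momentum with a flux law (see also \cite{ANK}). Their analysis needs analytic data. It stops at second order and at $\ell=2$, and its invariance is checked only for BMS transformations near the identity.

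Real families of cuts have also been proposed. The nice sections of Moreschi \cite{Mor} are those on which a certain supermomentum is isotropic in the rest frame. Their existence was studied by Moreschi and Dain \cite{MD,DM}. To our knowledge they have been shown to form a smooth four-parameter family only under a bound on the radiation ($|\dot\sigma|^2<\sqrt{27/4}$ in \cite{MD}). Kozameh and Quiroga \cite{KQ} used regularized null cone cuts, whose equation goes back to Mason \cite{Mason}. The work closest to the present one is that of Kozameh, Nieva and Quiroga \cite{KNQ}. They required the $\ell\geq2$ part of the \emph{linkage} supermomentum \cite{TW,GW} to vanish, related this condition to the null surface formulation, and derived equations of Mathisson--Papapetrou type from its perturbative solution. Other approaches \cite{Helfer,CWWY,JP} remove the supertranslation ambiguity from the charges or the fluxes, but do not select a family of cuts.

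Our aim is to solve both problems with \emph{no restriction on the strength of the radiation}. This is possible because the linkage supermomentum has a property that we have not found in the literature. Its variation under a displacement of the cut, paired with that displacement, is minus a perfect square. The equality case can be analyzed completely. As a result the linearized cut equation never degenerates, however large the news may be.

We combine the supermomentum of \cite{KNQ} with the rest-frame form of the condition used in \cite{Mor}. The center of mass condition is that of Tulczyjew and Dixon \cite{Dixon}. What is new is the monotonicity, the rigidity lemma that accompanies it, and the global theorems and exact laws that follow. Our world-line is real and does not lie in $H$-space. It answers the question posed in \cite{KNS}, but it is not a resummation of the series found there.

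In Sec.~2 we collect the standard facts about null infinity and state our assumptions. In Sec.~3 we prove the monotonicity and examine three successive identifications. The first fixes the cuts in a given Lorentz frame. The second fixes them in their own rest frames and yields a covariant space of origins. The third locates the center of mass in that space. Sec.~4 treats BMS invariance and Sec.~5 discusses the results and their limits. The longer proofs are in the Appendix.

\section{Preliminaries}

\subsection{Null Infinity}

We set $G=c=1$ and use the signature $(+,-,-,-)$. A Bondi frame gives coordinates $(u,\mathbf n)$ on $\scri=\mathbb R\times S^2$, with $u$ the retarded time and $\mathbf n$ a unit vector. The unit sphere has metric $q_{AB}$, derivative $\nabla_A$ and Laplacian $\Delta$. We write $\av{F}=\frac1{4\pi}\oint F\,d\Omega$, and a centered dot denotes full contraction.

Let $l^a=(1,\mathbf n)$. We identify a four-vector $x^a$ with the function $x\cdot l=x^0-\mathbf x\cdot\mathbf n$. These functions are the $\ell\leq1$ harmonics and form the space $\cX$ of translations. The Euclidean norm of $x$ is $|x|$, and $\Pi$ is the projection onto $\ell\geq2$. For functions $\phi$ and symmetric trace-free tensors $T$ put
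\[
(\cS\phi)_{AB}=\nabla_A\nabla_B\phi-\tfrac12q_{AB}\Delta\phi,\qquad \cS^*T=\nabla^A\nabla^BT_{AB}.
\]
The kernel of $\cS$ is $\cX$, and
\begin{equation}
2\nabla^B(\cS\phi)_{AB}=\nabla_A(\Delta+2)\phi,\qquad \cB\equiv2\cS^*\cS=\Delta(\Delta+2).\label{divS}
\end{equation}

A boost replaces $q_{AB}$ by another unit metric $K^2q_{AB}$, and $u$ by $Ku$. A quantity has weight $w$ if it is multiplied by $K^w$. The operator $\cS$ takes functions of weight $1$ to covariant tensors of weight $1$, and $\cS^*$ takes these to functions of weight $-3$. The average $\av{\phi F}$ is invariant if $\phi$ and $F$ have weights $1$ and $-3$. So is $\av{T\cdot T'}$ for two tensors of weight $1$.

A conformal Killing field $Y^A$ acts on objects of weight $1$ by $Y\star=\pounds_Y-\frac12\nabla\cdot Y$. The infinitesimal forms of the above statements are
\begin{equation}
\cS(Y\star\phi)=Y\star\cS\phi,\qquad \av{T\cdot Y\star T'}=-\av{T'\cdot Y\star T}.\label{star}
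\end{equation}
On translations $Y\star(x\cdot l)=\omega_{ab}l^ax^b$, which associates an antisymmetric $\omega_{ab}$ with $Y$.

\subsection{The Fields on $\scri$}

We use the Bondi fields of \cite{FN}: the shear $C_{AB}$, the news $N_{AB}=\partial_uC_{AB}$ and the mass aspect $m$. A Maxwell field enters through
\[
E=4\pi\lim r^2T_{uu}\geq0,\qquad I_A=4\pi\lim r^2T_{uA},
\]
which vanish in vacuum. On a given cut $C_{AB}$, $N_{AB}$, $m$ and $E$ have weights $1$, $0$, $-3$ and $-4$. The mass loss equation can be written
\begin{equation}
\partial_u\mu=-\Theta,\qquad \mu\equiv m-\tfrac14\cS^*C,\qquad\Theta\equiv\tfrac18|N|^2+E.\label{loss}
\end{equation}

A cut is a graph $u=f(\mathbf n)$. We write $C(f)$ for the tensor $C(f(\mathbf n),\mathbf n)$ on the sphere, and similarly for the other fields. Angular derivatives of $C(f)$ act on both arguments. In the supertranslated frame in which the cut is $u=0$, its shear and mass aspect are \cite{CPW}
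\begin{equation}
C_f=C(f)-2\cS f,\qquad m_f=\mu(f)+\tfrac14\cS^*C(f).\label{cut}
\end{equation}
Our central object is the linkage supermomentum aspect
\begin{equation}
W_f\equiv m_f+\tfrac14\cS^*C_f=\mu(f)+\tfrac12\cS^*C(f)-\tfrac14\cB f.\label{W}
\end{equation}
It has weight $-3$. Up to normalization it is $-(\psi_2^0+\sigma\dot{\bar\sigma}-\bar\eth^2\sigma)$, evaluated in the frame of the cut. The Bondi momentum and rest mass of the cut are
\[
P_f^a=\av{W_fl^a}=\av{\mu(f)l^a},\qquad M^2=P\cdot P.
\]

We make the following assumptions, in some Bondi frame.

\begin{itemize}
\item[(A1)] The fields are smooth on $\mathbb R\times S^2$.
\item[(A2)] For some $\epsilon>0$, uniformly in the angles,
\[
|N|+|\nabla N|+|I|=O(|u|^{-1-\epsilon}),\qquad E=O(|u|^{-2-\epsilon}).
\]
\item[(A3)] The final momentum $P_+$ is future timelike.
\end{itemize}
Here $P_\pm$ are the limits of the momentum as $u\to\pm\infty$. The constants in (A2) are arbitrary. It follows that $C$, $\nabla C$ and $\mu$ are bounded. By Eq.~(\ref{loss}), $P_f-P_+$ and $P_--P_f$ are future causal or zero for every cut. Hence all the $P_f$ lie in one compact convex set $\mathcal P$ of future timelike vectors.

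\subsection{Charges and Fluxes}

A BMS generator is $\xi=(\alpha+\frac u2\nabla\cdot Y)\partial_u+Y^A\partial_A$. Let $Q_\xi[f]$ be its Dray--Streubel charge \cite{DS} on the cut $f$. We need only three known facts. The charge is linear in $\xi$ and does not depend on the Bondi frame. For $Y=0$ it equals $\av{\alpha m_f}$. For any two cuts,
\begin{equation}
Q_\xi[f_2]-Q_\xi[f_1]=-\av{\int_{f_1}^{f_2}\Big(\tfrac18N\cdot\delta_\xi C+E\xi^u+I\cdot Y\Big)du},\label{balance}
\end{equation}
where $\delta_\xi C=\xi^uN-2\cS\alpha+Y\star C$. See \cite{WZ,FN,GPS} for the vacuum case and \cite{BGP} for the Maxwell terms.

For each $Y$ exactly one generator is tangent to the cut $f$, namely the generator $\xi(Y,f)$ with $\alpha=Y\star f$. The angular momentum tensor \emph{about the cut} $f$ is defined by
\begin{equation}
J_Y(f)=\tfrac12\omega_{ab}J^{ab}(f)=Q_{\xi(Y,f)}[f]=Q_{\xi(Y,0)}[f]+\av{m_f\,Y\star f}.\label{J}
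\end{equation}
The six numbers $J^{ab}(0)$ are constants of integration of the asymptotic equations. They are changed by adding a $u$-independent $\ell=1$ term to the angular momentum aspect. This leaves $C$, $m$, $E$ and $I$ alone and adds the same constant to every $J^{ab}(f)$.

\section{Identifications}

Let the cut $f$ be displaced by $\phi$. From Eqs.~(\ref{loss})--(\ref{W}),
\begin{align}
\delta C_f&=N(f)\phi-2\cS\phi,\nonumber\\
\delta W_f&=A_f\phi\equiv-\Theta(f)\phi+\tfrac12\cS^*\big(N(f)\phi\big)-\tfrac14\cB\phi.\label{A}
\end{align}
Everything that follows depends on the next identity.

\begin{theorem}\label{mono}
For every cut $f$ and every $\phi$,
\begin{equation}
\av{\phi\,A_f\phi}=-\av{\tfrac18|\delta C_f|^2+E(f)\phi^2}.\label{square}
\end{equation}
Consequently $\av{(f_1-f_0)(W_{f_1}-W_{f_0})}\leq0$ for any two cuts, whether or not they cross.
\end{theorem}

\begin{proof}
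Integration by parts gives
\[
\av{\phi A_f\phi}=\av{-\tfrac18|N|^2\phi^2+\tfrac12\phi N\cdot\cS\phi-\tfrac12|\cS\phi|^2-E\phi^2}.
\]
The first three terms are $-\frac18|N\phi-2\cS\phi|^2$. For the second statement take $\phi=f_1-f_0$ and integrate along $f_s=f_0+s\phi$, $0\leq s\leq1$.
\end{proof}

\begin{remark}
The real supermomenta in the family of \cite{DS} are $m_f+\beta\cS^*C_f$. The values $\beta=-\frac14,0,\frac14$ give the Moreschi, Geroch and linkage choices. In vacuum the corresponding quadratic form is
\[
\av{-\tfrac18|N|^2\phi^2+(\beta+\tfrac14)\phi N\cdot\cS\phi-2\beta|\cS\phi|^2}.
\]
It is negative for $\phi=1$ and $N\neq0$. For $\phi>0$ and $N=(4\beta+1)\cS\phi/\phi$ it equals $2(\beta-\frac14)^2\av{|\cS\phi|^2}$. Thus the linkage choice is the only one with a definite sign for all data.
\end{remark}

The square in Eq.~(\ref{square}) can vanish when the news is large, so the sign alone does not give uniqueness. The missing step is supplied by the following lemma, proved in Appendix \ref{appR}.

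\begin{lemma}\label{rigid}
Let $\phi$ be a smooth function and $N$ a smooth symmetric trace-free tensor on the sphere. Suppose that
\[
2\cS\phi=N\phi\qquad\text{and}\qquad\psi\equiv\cB\phi-\tfrac12|N|^2\phi\in\cX.
\]
Then either $\phi\in\cX$ or $\phi$ does not change sign.
\end{lemma}

To apply it, note that if the right side of Eq.~(\ref{square}) vanishes, then $2\cS\phi=N\phi$ and $E\phi=0$. Eq.~(\ref{A}) then becomes
\begin{equation}
A_f\phi=\tfrac14\big(\cB\phi-\tfrac12|N|^2\phi\big).\label{Anull}
\end{equation}

\begin{corollary}\label{key}
Let $f$ be a smooth cut and let $\phi$ be smooth with no $\ell\leq1$ part. If $A_f\phi\in\cX$, or if $W_{f+\phi}-W_f\in\cX$, then $\phi=0$.
\end{corollary}

\begin{proof}
In the first case $\av{\phi A_f\phi}=0$, so Eq.~(\ref{Anull}) holds and Lemma \ref{rigid} applies. A function with no $\ell\leq1$ part that lies in $\cX$, or has one sign, is zero.

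In the second case Theorem \ref{mono} gives $N(f+s\phi)\phi=2\cS\phi$ and $E(f+s\phi)\phi=0$ for all $s\in[0,1]$. Then $A_{f+s\phi}\phi$ does not depend on $s$. Hence $W_{f+\phi}-W_f=A_f\phi$, and we are in the first case.
\end{proof}

\subsection{The First Identification: Cuts in a Fixed Frame}

The simplest way to fix the supertranslations is the one proposed in \cite{KNQ}. One chooses a Bondi frame and demands $\Pi W_f=0$, i.e.,
\begin{equation}
\cB f=2\cS^*C(f)+4\Pi\mu(f).\label{first}
\end{equation}
This equation is always uniquely solvable.

\begin{theorem}\label{fixed}
Suppose only that the data are smooth, that $E\geq0$, and that $C$ and $\mu$ are bounded. For every $x\in\cX$, Eq.~(\ref{first}) has exactly one smooth solution whose $\ell\leq1$ part is $x$. The solution depends smoothly on $x$.
\end{theorem}

Uniqueness is the second case of Corollary \ref{key}. Existence and smooth dependence are shown in Appendix \ref{appM}.

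The solution space used in \cite{KNQ} therefore exists beyond perturbation theory and is exactly $\mathbb R^4$. It does, however, depend on the Lorentz frame. For example, a Schwarzschild mass with momentum $P$ has, on its shear-free cuts,
\begin{equation}
W=\rho(P)\equiv\frac{M^4}{(P\cdot l)^3},\qquad\av{\rho(P)l^a}=P^a.\label{rho}
\end{equation}
Unless the mass is at rest, $\rho(P)$ has $\ell\geq2$ parts. Eq.~(\ref{first}) then selects cuts with shear. Since a radiating system recoils, no single frame is suitable at all times.

\subsection{The Second Identification: Cuts in Their Rest Frames}

Following the idea of \cite{Mor}, we let each cut use its own rest frame. Define
\begin{equation}
\cM=\{\text{smooth cuts }f:\ W_f=\rho(P_f)\}.\label{M}
\end{equation}
In words, the linkage aspect of the cut is constant in the frame where the spatial momentum of the cut vanishes. In a stationary vacuum region there is a frame with $C=0$ and $m$ constant \cite{FN}. There the condition is $\cB f=0$, and we recover the shear-free cuts.

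For a displacement $\phi$ of the cut $f$, let $\theta(\phi)\in\cX$ be the $\ell\leq1$ part of $\phi$ \emph{in the rest frame of} $P_f$. In that frame
\[
\theta^0(\phi)=\av{\phi},\qquad\theta^i(\phi)=-3\av{\phi n^i}.
\]

\begin{theorem}\label{space}
Under (A1)--(A3):
\begin{itemize}
\item[(i)] $\cM$ is a smooth manifold diffeomorphic to $\mathbb R^4$.
\item[(ii)] At every point, $\theta:T_f\cM\to\cX$ is an isomorphism. Hence $g=\eta_{ab}\theta^a\theta^b$ is a Lorentzian metric on $\cM$.
\item[(iii)] The map that assigns to $f\in\cM$ its $\ell\leq1$ part $x$, in the frame of (A2), is proper. Outside a compact set it is a chart onto a region $|x|>R$, and there $\theta^a=dx^a+O(|x|^{-1/2})$.
\end{itemize}
\end{theorem}

The proof is in Appendix \ref{appM}. The manifold $\cM$ is our space of origins.

We turn to the dynamics. Let $f(\tau)$ be any curve in $\cM$. A prime denotes $d/d\tau$, and we put $\phi=f'$ and $v^a=\theta^a(\phi)$. Define the recoil force and the radiated torque by
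\begin{align}
F^a&=-\av{\Theta(f)\,\phi\,l^a},\label{F}\\
\cT_Y=\tfrac12\omega_{ab}\cT^{ab}&=\tfrac18\av{C_f'\cdot Y\star C_f}+\av{\phi\,Y\cdot\big(I(f)+E(f)\nabla f\big)}.\label{T}
\end{align}

\begin{theorem}\label{laws}
Along every curve in $\cM$,
\begin{align}
P^{a\prime}&=F^a,\label{Pdot}\\
J^{ab\prime}&=P^av^b-v^aP^b-\cT^{ab},\label{Jdot}\\
v\cdot P'&=-\av{\tfrac18|C_f'|^2+E(f)\phi^2}.\label{vF}
\end{align}
Through every point of $\cM$ there passes exactly one curve with $P^a=Mv^a$. It is defined for all $\tau$. Along it $M$ is non-increasing, and $P\to P_\pm$ as $\tau\to\pm\infty$.
\end{theorem}

\begin{proof}
Eq.~(\ref{Pdot}) follows from $P_f^a=\av{\mu(f)l^a}$.

For Eq.~(\ref{vF}) go to the rest frame. Differentiating Eq.~(\ref{rho}) there gives
\begin{equation}
A_f\phi=\rho(P)'=M'+3\,\mathbf P'\cdot\mathbf n\in\cX.\label{drho}
\end{equation}
Since $\phi-v\cdot l$ is orthogonal to $\cX$, we have $v\cdot P'=\av{(v\cdot l)A_f\phi}=\av{\phi A_f\phi}$. Now use Eq.~(\ref{square}).

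For Eq.~(\ref{Jdot}), observe that the generator $\xi(Y,f)$ has $\xi^u=Y\cdot\nabla f$ on the cut $f$. By Eq.~(\ref{star}), on that cut
\[
\delta_\xi C=Y\star\big(C(f)\big)-2Y\star\cS f=Y\star C_f.
\]
When the cut moves, the generator changes at the rate of the supertranslation $Y\star\phi$. Eq.~(\ref{balance}) therefore gives
\[
J_Y'=\av{m_f\,Y\star\phi}-\tfrac18\av{\phi N\cdot Y\star C_f}-\av{\phi\,Y\cdot(I+E\nabla f)}.
\]
Substitute $m_f=W_f-\frac14\cS^*C_f$. By Eq.~(\ref{star}),
\[
-\tfrac14\av{\cS^*C_f\;Y\star\phi}=\tfrac14\av{\cS\phi\cdot Y\star C_f}.
\]
This term combines with the news term to form $C_f'=N\phi-2\cS\phi$, so that
\[
J_Y'=\av{W_f\,Y\star\phi}-\cT_Y.
\]
In the rest frame $W_f=M$, and the first term is $-\frac32M\av{\phi\,\nabla\cdot Y}$. As $\nabla\cdot Y$ is an $\ell=1$ harmonic, we may replace $\phi$ by $v\cdot l$. The term thus equals $\omega_{ab}P^av^b$, which proves Eq.~(\ref{Jdot}).

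By Theorem \ref{space}(ii), $v=P/M$ defines a smooth vector field on $\cM$. Along its integral curves $M'=v\cdot P'\leq0$. Their completeness and their limits are established in Appendix \ref{appF}.
\end{proof}

Note that the mass loss was obtained without knowing that the cuts move to the future. The curves with $P=Mv$ are the analogues of the rest-frame evolution described in \cite{MD}. They are not center of mass lines, because the torque in Eq.~(\ref{Jdot}) in general produces a mass dipole along them.

\subsection{The Third Identification: The Center of Mass}

The mass dipole in the rest frame is proportional to
\[
D^a=J^{ab}P_b,
\]
a vector orthogonal to $P$. Let $Z\subset\cM$ be the set on which $D^a=0$. To state the weak-field case as well, we measure the distance of the data from a Schwarzschild mass by
\begin{align*}
\lambda=\sup_{\scri}\Big\{&|C|+|\nabla C|+|\mu-\rho(P_+)|\\
&+(1+|u|)^{1+\epsilon}\big(|N|+|\nabla N|+|I|\big)+(1+|u|)^{2+\epsilon}E\Big\}.
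\end{align*}

\begin{theorem}\label{com}
Assume (A1)--(A3), with $\lambda$ arbitrary.
\begin{itemize}
\item[(i)] Outside a compact set, $Z$ consists of exactly two smooth half-curves. In the chart $x$ they are asymptotic to straight lines, one running to the past parallel to $P_-$ and one to the future parallel to $P_+$.
\item[(ii)] Both half-curves belong to the same connected component $\Gamma$ of $Z$. Thus $\Gamma$ is the only unbounded component.
\item[(iii)] Keep $C,m,E,I$ fixed. For an open set of values of $J^{ab}(0)$, whose complement has measure zero, $\Gamma$ is a smooth properly embedded line. The rest of $Z$ then consists of at most finitely many closed curves.
\item[(iv)] Given $P_+$, $\epsilon$ and any $J^{ab}(0)$, if $\lambda$ is small enough then $Z=\Gamma$ is a smooth timelike curve and its cuts foliate $\scri$.
\end{itemize}
\end{theorem}

The proof is in Appendix \ref{appZ}. We identify $\Gamma$ as the \emph{center of mass world-line}, and $S^{ab}=J^{ab}|_\Gamma$ as the \emph{spin}.

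Wherever $\Gamma$ is smooth we can differentiate $S^{ab}P_b=0$ and use Theorem \ref{laws}. With $t^a=P^a/M$ the result is
\begin{equation}
(v\cdot t)\,P^a=Mv^a-\frac1MS^{ab}F_b+\cT^{ab}t_b.\label{kin}
\end{equation}
This is the exact kinematic expression for the Bondi momentum. It contains the term $Mv$, the Mathisson--Papapetrou coupling of the spin to the force, and a radiation term. Where $v\cdot t\neq0$ we may normalize $v\cdot t=1$. The equations of motion are then
\begin{align}
\Big(Mv^a-\frac1MS^{ab}F_b+\cT^{ab}t_b\Big)'&=F^a,\label{newton}\\
S^{ab\prime}&=P^av^b-v^aP^b-\cT^{ab}.\label{spin}
\end{align}
In particular $(\frac12S_{ab}S^{ab})'=-S_{ab}\cT^{ab}$.

Finally, let $z^a=\int v^ad\tau$. The constant of integration is the usual choice of origin. The sum of the spin and the orbital angular momentum,
\[
L^{ab}=S^{ab}+z^aP^b-P^az^b,
\]
obeys the conservation law
\begin{equation}
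L^{ab\prime}=z^aF^b-F^az^b-\cT^{ab}.\label{total}
\end{equation}
No term has been dropped from Eqs.~(\ref{kin})--(\ref{total}), and they include all multipoles.

\begin{remark}
Two leading-order checks are instructive. Consider first weak waves from a source at rest at the origin, with $C=0$ and $m$ constant initially. Eq.~(\ref{M}) gives $C_f=C^{\rm mag}-C^{\rm el}$. The magnetic and electric parts are orthogonal and are preserved by $Y\star$. The gravitational torque is therefore the familiar $\frac1{32\pi}\oint N\cdot Y\star C\,d\Omega$.

Next, a slowly moving charge $e$ with acceleration $\mathbf a$ has $I_A=-e^2\nabla_A(\mathbf a\cdot\mathbf n)$. Then $\cT^{i0}=-\frac23e^2a^i$, and Eq.~(\ref{kin}) gives $\mathbf P=M\mathbf v-\frac23e^2\mathbf a+\cdots$. This is the radiation reaction term found in \cite{KNS}.
\end{remark}

\section{BMS Invariance}

Although we have calculated in one Bondi frame, the objects of the second and third identifications do not depend on it. The transformations below are finite and need not be small.

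\subsection{The Supertranslations}

Under $\widehat u=u+\alpha$ a given cut is described by $\widehat f=f+\alpha$, and its displacements $\phi$ are unchanged. The fields $C_f$ and $m_f$ were defined in the frame adapted to the cut, which is the same for both descriptions. Hence $W_f$, $P_f$ and $\theta$ are unchanged. So is $J^{ab}(f)$, since $\xi(Y,f)$ is characterized by being tangent to the cut. The sets $\cM$, $Z$ and $\Gamma$ therefore consist of the same surfaces in $\scri$. Only the auxiliary chart $x$ changes.

\subsection{Lorentz Transformations}

Both $W_f$ and $\rho(P_f)$ have weight $-3$, so Eq.~(\ref{M}) is invariant. The translation $\theta(\phi)$ is defined in the rest frame of the cut. That frame is unique up to rotations and supertranslations, and these do not affect the splitting into $\ell\leq1$ and $\ell\geq2$. Thus $v^a$ is a four-vector and $g$ is invariant.

The charge $J_Y$ is linear in $Y$, so $J^{ab}$ is a tensor and the condition $D^a=0$ is invariant. The quantities $F^a$ and $\cT^{ab}$ are tensors by Eqs.~(\ref{Pdot}) and (\ref{Jdot}). Every equation of motion above therefore has the same form in all Bondi frames.

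\section{Discussion}

We have described a radiating isolated system as a spinning particle moving in a four-dimensional space constructed from its own asymptotic field. The main conclusions are these.

$\bullet$ The linkage supermomentum fixes the supertranslation freedom for radiation of any strength. In a given frame it does so uniquely (Theorem \ref{fixed}). In covariant form it gives a smooth Lorentzian $\mathbb R^4$ (Theorem \ref{space}). Neither analyticity nor a bound on the size of the news is needed.

$\bullet$ This supermomentum is usually set aside because its flux does not vanish in Minkowski space \cite{AW,GPS}. Here that feature is essential: the term responsible for it completes the square in Eq.~(\ref{square}). We use $W_f$ only to select cuts. The momentum and angular momentum are the standard charges.

$\bullet$ Exactly one component of the center of mass set connects the distant past to the distant future, and generically it is a smooth world-line (Theorem \ref{com}). Eqs.~(\ref{kin})--(\ref{total}) replace the second-order, quadrupole relations of \cite{KNS} by exact ones.

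Some things have not been shown. For strong radiation we do not claim that $\Gamma$ is timelike, that its cuts never cross, or that $Z$ has no closed components. Genericity in Theorem \ref{com} refers to the asymptotic data, and we have not asked which data extend to complete space-times. The points of $\cM$ are not identified with points of the physical space-time. We also make no claim that $\Gamma$ agrees with the complex world-line of a radiating algebraically special metric, and we have not discussed the center of charge or the gyromagnetic ratio.

\section{Appendix}

Below, $c$ denotes a positive constant that depends on the data but not on the cut.

\subsection{The Rigidity Lemma}\label{appR}

Put $\kappa=\phi^2+\phi\Delta\phi-|\nabla\phi|^2$. Where $\phi\neq0$ this is the curvature of $\phi^{-2}q_{AB}$, and $\Delta\kappa$ is the expression that appears in the Robinson--Trautman equation \cite{RT}. By Eq.~(\ref{divS}),
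\[
\nabla_A\kappa=2\phi\nabla^B(\cS\phi)_{AB}-2(\cS\phi)_{AB}\nabla^B\phi,\qquad\Delta\kappa=\phi\,\cB\phi-2|\cS\phi|^2.
\]
With $2\cS\phi=N\phi$ these become
\begin{equation}
\nabla_A\kappa=\phi^2\nabla^BN_{AB},\qquad\Delta\kappa=\phi\psi.\label{kappa}
\end{equation}

\emph{Suppose first that $\psi\equiv0$.} Then $\kappa$ is constant, so $\nabla^BN_{AB}=0$ wherever $\phi\neq0$. The triple $(\phi,\nabla\phi,\Delta\phi)$ satisfies the closed linear first-order system
\[
2\nabla_A\nabla_B\phi=q_{AB}\Delta\phi+N_{AB}\phi,\qquad\nabla_A\Delta\phi=-2\nabla_A\phi+\nabla^B(N_{AB}\phi).
\]
If the triple vanishes at one point it vanishes everywhere. So either $\phi\equiv0$, or the set where $\phi\neq0$ is dense. In the latter case $N$ is trace-free and divergence-free on the whole sphere, and is therefore zero. In both cases $\cS\phi=0$, i.e., $\phi\in\cX$.

\emph{Suppose now that $\psi\not\equiv0$.} Let $\phi_+=\max(\phi,0)$ and define the one-form
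\[
V_A=\phi_+^2\nabla^BN_{AB}.
\]
It is of class $C^1$. It equals $\nabla_A\kappa$ where $\phi>0$, and it vanishes together with its first derivatives where $\phi\leq0$. By Eq.~(\ref{kappa}), on the whole sphere
\begin{equation}
dV=0,\qquad\nabla\cdot V=\phi_+\psi.\label{V}
\end{equation}

If $\psi\in\cX$ does not change sign, it has at most one zero. Then $\av{\phi_+\psi}=0$ forces $\phi_+\equiv0$.

Otherwise $\psi$ vanishes on a circle and has opposite signs on its two sides. Pick a point $p$ on this circle. Replacing $(\phi,\psi)$ by $(-\phi,-\psi)$ if necessary, we may assume $\phi(p)\leq0$. Choose a stereographic coordinate $\zeta=\zeta_1+i\zeta_2$ that sends $p$ to infinity and the circle to the real axis, with $\zeta_2$ of the same sign as $\psi$. Let $*$ be the Hodge operator, with $*d\zeta_1=d\zeta_2$. Since $d\zeta_2\wedge*V=d\zeta_1\wedge V$, Eq.~(\ref{V}) gives
\[
d\big(\zeta_2*\!V-\zeta_1V\big)=\zeta_2\,\psi\,\phi_+\,d\Omega.
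\]
Integrate this outside a disc of radius $r$ about $p$. On the boundary $|\zeta|=O(r^{-1})$. Also $|V|=O(r^2)$, because $\phi(p)\leq0$. The boundary term therefore tends to zero with $r$, and $\av{\zeta_2\psi\,\phi_+}=0$. As $\zeta_2\psi>0$ off the circle, $\phi_+\equiv0$. Hence $\phi$ does not change sign.\qed

\subsection{The Spaces of Cuts}\label{appM}

Let $H^k$ be the Sobolev spaces of the sphere, and let $H_0=\Pi H^2$. Write $f=x+h$ with $x\in\cX$ and $h=\Pi f$. As in \cite{MD}, we put the cut equations in fixed-point form. Define
\begin{equation}
G(f)=\cB^{-1}\Pi\big[2\cS^*C(f)+4\mu(f)-4\rho(P_f)\big],\label{G}
\end{equation}
and let $G_0$ be the same expression without its last term. Eq.~(\ref{first}) is $h=G_0(x+h)$. Since $W_f-\rho(P_f)$ has no $\ell\leq1$ part, Eq.~(\ref{M}) is $h=G(x+h)$.

The operator $\cB^{-1}\Pi\cS^*$ gains two derivatives. Also $C$ and $\mu$ are bounded, and $P_f\in\mathcal P$. Both maps therefore have the following properties.

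\begin{itemize}
\item[(a)] They are smooth from $C^0$ to $H_0$, with range in a fixed ball $\|h\|_{H^2}\leq b$. Since $H^2\subset C^0$ compactly, they and their differentials are compact on $H^2$.
\item[(b)] They are smooth from $H^k$ to $H^{k+2}$ for $k\geq2$. Hence $H^2$ solutions of the equations, and of their linearizations, are smooth. Likewise a family of solutions that is smooth in $H^2$ is smooth in every $H^k$.
\end{itemize}

\emph{Proof of Theorem \ref{fixed}.} By (a) and Schauder's theorem, $h\mapsto G_0(x+h)$ has a fixed point. It is smooth by (b) and unique by Corollary \ref{key}. The operator $1-dG_0$ on $H_0$ is Fredholm of index zero. It is injective by the first case of that corollary, and so it is invertible. The implicit function theorem gives smooth dependence on $x$.\qed

\medskip
\emph{Proof of Theorem \ref{space}.} There are three steps.

\emph{Step 1: local structure.} The set $\cM$ is the zero set of $\Phi(f)=\Pi f-G(f)$, which maps $H^2$ to $H_0$. Fix $f\in\cM$ and let $H_f=\ker\theta\subset H^2$. Both $H_f$ and $H_0$ are complements of $\cX$, so $\Pi:H_f\to H_0$ is an isomorphism. By (a), $d\Phi:H_f\to H_0$ is Fredholm of index zero.

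Let $\phi$ be in its kernel. Then $\phi$ is smooth and $A_f\phi=\delta\rho(P)$. Pass to the rest frame of $P_f$. The operator $A_f$ keeps its form there, by the weights given in Sec.~2. In that frame $\phi$ has no $\ell\leq1$ part, while $A_f\phi\in\cX$ as in Eq.~(\ref{drho}). Corollary \ref{key} gives $\phi=0$.

Thus $d\Phi:H_f\to H_0$ is an isomorphism. It follows that $\cM$ is a four-dimensional submanifold whose tangent space at $f$ is a complement of $H_f$. This proves (ii).

\emph{Step 2: large translations.} On $\cM$ we have $\|h\|_{H^2}\leq b$ and $h=G(x+h)$. By (a), the map $f\mapsto x$ is proper. Differentiating Eq.~(\ref{G}) gives
\begin{equation}
\|dG_f\phi\|_{H^2}\leq c\,\nu(f)\sup|\phi|,\qquad\nu(f)\equiv\|N(f)\|_{L^2}+\|\Theta(f)\|_{L^2}.\label{dG}
\end{equation}
We claim that, for $\|h\|_{H^2}\leq b$,
\begin{equation}
\nu(x+h)\leq c\,(1+|x|)^{-1/2}.\label{nu}
\end{equation}
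Indeed, by (A2), $|N(f)|+\Theta(f)\leq c(1+|x\cdot l|)^{-1}$. If $|\mathbf x|\leq|x|/4$, then $|x\cdot l|\geq|x|/2$ and the claim follows. Otherwise we use the fact that $x\cdot l$ is uniformly distributed over an interval of length $2|\mathbf x|$. This gives $\av{(1+|x\cdot l|)^{-2}}\leq1/|\mathbf x|\leq4/|x|$.

Hence there is an $R$ such that, for $|x|\geq R$, the map $h\mapsto G(x+h)$ is a contraction of the ball. Its unique fixed point $h(x)$ is smooth in $x$, and
\begin{equation}
\|\delta h\|_{H^2}\leq c\,\nu\,|\delta x|.\label{dh}
\end{equation}
The rest frames range over a compact set, so $\theta(\delta x+\delta h)=\delta x+O(\nu|\delta x|)$. This proves (iii).

\emph{Step 3: topology.} For $0\leq s\leq1$ consider the data
\[
C_s=sC,\qquad E_s=s^2E,\qquad\mu_s=s^2\mu+(1-s^2)\rho(P_+).
\]
They satisfy Eq.~(\ref{loss}), their momenta lie in $\mathcal P$, and the bounds used above hold uniformly in $s$. Let $\cM_s$ be the corresponding sets of cuts. Then $\cM_1=\cM$, and $\cM_0=\cX$ because $G$ vanishes for $s=0$.

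By Step 1 for each $s$, the set $\{(s,f):f\in\cM_s\}$ is a five-manifold with boundary on which $s$ is a submersion. By Step 2, with $R$ independent of $s$, its part $|x|\geq R$ is a graph $h=h(s,x)$. Its part $|x|\leq R+1$ is compact by (a). A partition of unity therefore gives a vector field on it with $ds=1$ everywhere and $dx=0$ for $|x|\geq R+1$. The integral curves stay in compact sets, so they run from $s=0$ to $s=1$ and back. The flow is a diffeomorphism from $\cX$ onto $\cM$, which proves (i).\qed

\subsection{The Curves with $P=Mv$}\label{appF}

We finish the proof of Theorem \ref{laws}. By Theorem \ref{space}(iii), after enlarging $R$, the velocity $x'$ lies in a compact set of future timelike vectors whenever $|x|\geq R$. Thus $x'$ is bounded on $\cM$. As $x$ is proper, the flow is complete.

Suppose that $M'=0$ at some point, and work in the rest frame, where $\av\phi=1$. By Eqs.~(\ref{vF}), (\ref{Anull}) and (\ref{drho}), Lemma \ref{rigid} applies. Either $\phi\in\cX$, in which case $\phi=1$, or $\phi$ has one sign. In both cases $\phi\geq0$. Then $0=M'=-\av{\Theta\phi}$ gives $\Theta\phi=0$. Hence $P'=0$ and $2\cS\phi=N\phi=0$, so $\phi=1$. An orbit on which $M$ is constant therefore has $x(\tau)=x(0)+\tau P/M$ with $P$ constant. In particular it reaches the region $x^0>R$.

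Now take any orbit, and suppose that it never reaches $x^0>R$ for $\tau\geq0$. Since $x^{0\prime}\geq c$ for $|x|\geq R$, it returns to the compact set $|x|\leq R$ at arbitrarily late times. It thus has a limit point. Because $M$ is monotone, it is constant on the orbit of that limit point, and that orbit reaches $x^0>R$. By continuous dependence so does the original orbit, a contradiction.

Once $x^0>R$ the orbit remains there, with uniformly timelike $x'$. As $h$ is bounded, $\min f\to\infty$ and $P\to P_+$. The argument for $\tau\to-\infty$ is the same.\qed

\subsection{The Zeros of the Mass Dipole}\label{appZ}

Here we prove Theorem \ref{com}.

\emph{Growth of the angular momentum.} We first show that on $\cM$, for $|x|\geq1$,
\begin{equation}
J^{ab}=P^ax^b-x^aP^b+O(|x|^{1/2}).\label{growth}
\end{equation}
Use the last form of Eq.~(\ref{J}). For the generator $\xi(Y,0)$ the integrand in Eq.~(\ref{balance}) is $O(|u|^{-1-\epsilon})$. Hence $Q_{\xi(Y,0)}[f]$ is bounded. Next, $\av{m_fY\star(x\cdot l)}=\omega_{ab}P^ax^b$, which gives the main term.

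For the remaining term insert $m_f=\rho-\frac14\cS^*C_f$ and $C_f=C(f)-2\cS h$. By Eq.~(\ref{star}), $\av{\cS h\cdot Y\star\cS h}=0$, and so
\[
\av{m_f\,Y\star h}=\av{\rho\,Y\star h}+\tfrac14\av{\cS h\cdot Y\star\big(C(f)\big)}.
\]
The function $h$ is bounded in $H^2$. By the chain rule and Eq.~(\ref{nu}),
\begin{equation}
\|C(f)\|_{H^1}\leq c\big(1+\|N(f)\nabla f\|_{L^2}\big)\leq c\,(1+|x|\nu)=O(|x|^{1/2}).\label{H1}
\end{equation}
This proves Eq.~(\ref{growth}). It follows that
\begin{equation}
D^a=-M^2\big[x^a-(x\cdot t)t^a\big]+O(|x|^{1/2}).\label{Dgrowth}
\end{equation}

\emph{Proof of (i).} At a point of $Z$ with $|x|$ large, Eq.~(\ref{Dgrowth}) gives $x=(x\cdot t)t+O(|x|^{1/2})$. Hence $\pm f\geq c|x|$ on the whole sphere, the sign being that of $x\cdot t$. Then $P=P_\pm+O(|x|^{-1-\epsilon})$, and $x$ lies in a narrow cone about $\pm P_\pm$. We treat the upper sign, the other being identical.

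Let $(y^0,\mathbf y)$ be the components of $x$ in a Lorentz basis adapted to $P_+$, and let $\mathbf D$ be the spatial part of $D^a$ in this basis. Since $D\cdot P=0$, the equation $D^a=0$ is equivalent to $\mathbf D=0$. Consider the region $|\mathbf y|\leq y^0/2$ with $y^0$ large, and put $\eta=(y^0)^{-1-\epsilon}$. In this region $f\geq cy^0$, so
\[
N(f),\ I(f),\ \nu,\ P-P_+=O(\eta),\qquad\Theta(f)=O(\eta/y^0),\qquad J^{ab}=O(y^0).
\]
The middle bound in Eq.~(\ref{H1}) shows that $C(f)$ is bounded in $H^1$. By Eq.~(\ref{G}), $h$ is then bounded in $H^3$. Therefore $Y\star C_f$ is bounded in $L^2$.

Take a tangent vector with $|\delta x|=1$. By Eq.~(\ref{dh}),
\[
v=\delta x+O(\eta),\qquad\|\delta C_f\|_{L^2}=O(\eta).
\]
Eqs.~(\ref{F}) and (\ref{T}) then give $F^a=O(\eta/y^0)$ and $\cT^{ab}=O(\eta)$. Theorem \ref{laws} gives
\begin{equation}
\delta D^a=P^a(v\cdot P)-M^2v^a-\cT^{ab}P_b+J^{ab}F_b.\label{dD}
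\end{equation}
Together with Eq.~(\ref{Dgrowth}), this yields
\[
\mathbf D=-M_+^2\,\mathbf y+O\big((y^0)^{1/2}\big),\qquad\delta\mathbf D=-M_+^2\,\delta\mathbf y+O(\eta).
\]
For each large $y^0$, the map $\mathbf y\mapsto\mathbf y+\mathbf D/M_+^2$ is thus a contraction of the ball $|\mathbf y|\leq y^0/2$ into itself. There is exactly one zero $\mathbf y(y^0)$ of $\mathbf D$ in this ball, and $d\mathbf D$ has rank three there. Moreover $d\mathbf y/dy^0=O(\eta)$. This is integrable, so $\mathbf y$ has a limit. This proves (i). All the estimates are uniform for $J^{ab}(0)$ in a bounded set.

\emph{Proof of (iii).} Replace $J^{ab}$ by $J^{ab}+j^{ab}$ with $j$ constant. The map $(f,j)\mapsto\mathbf D$ is a submersion, because $D^i$ contains the term $j^{i0}P_0$ and $P_0>0$. By the parametric form of Sard's theorem, $0$ is a regular value of $\mathbf D:\cM\to\mathbb R^3$ for almost every $j$. The set of these $j$ is open, since by the proof of (i) degenerate zeros can occur only in a compact set that is locally independent of $j$.

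For such $j$ the set $Z$ is a closed one-dimensional submanifold without boundary. Its components are circles and properly embedded lines. Each line has two ends, and by (i) $Z$ has exactly two ends in all. There is therefore exactly one line, and it contains both half-curves. The circles lie in a compact set, and so are finite in number.

\emph{Proof of (ii).} Given any $j$, choose regular values $j_n\to j$. On each line $\Gamma_n$ take the arc between the two points of its half-curves at which $|y^0|$ has a fixed large value. These arcs lie in one compact set, and their endpoints converge to points on the two half-curves for $j$. A subsequence converges in the Hausdorff metric to a connected subset of $Z$ that contains both points.

\emph{Proof of (iv).} As $\lambda\to0$ we have $b,\nu=O(\lambda)$. The contraction argument of Appendix \ref{appM} then applies for all $x$. So $x$ is a global chart, with $h$ and $dh$ of order $\lambda$. The estimates in the proof of (i) are uniform for small $\lambda$. Thus, beyond a fixed large radius, $Z$ consists of two half-curves whose tangents are close to $P_+/M_+$.

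Within that radius, the computation leading to Eq.~(\ref{growth}), together with Eq.~(\ref{dD}), shows that $D^a$ converges in $C^1$ to
\[
\big(J^{ab}(0)+P_+^ax^b-x^aP_+^b\big)P_{+b}.
\]
This affine function has rank three and vanishes on a straight line parallel to $P_+$. Hence for small $\lambda$ the set $Z$ is a single smooth curve, whose tangent $x'$ can be chosen everywhere close to $P_+/M_+$. It is timelike, and $f'=x'\cdot l+O(\lambda)>0$. Since $f\to\pm\infty$ uniformly at the two ends, its cuts foliate $\scri$.\qed

\end{document}
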